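\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Big pieces in Semmes surfaces]{A short proof that Semmes surfaces in the Heisenberg group have big pieces of intrinsic Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hek}{\mathbb{H}^{k}}
\newcommand{\Rk}{\mathbb{R}^{2k}}
\newcommand{\Sk}{\mathbb{S}^{2k-1}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calHk}{\mathcal{H}^{2k+1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
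\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
F\"assler, Orponen, and Rigot showed that an upper Ahlfors-regular set of codimension one in the Heisenberg group which satisfies Condition B is lower Ahlfors-regular and has big pieces of intrinsic Lipschitz graphs. We give a short, direct proof of their theorem. It consists of a stopping time for the averages of the horizontal normal, an integration along two horizontal segments, and a colouring argument. It uses no classification of monotone sets, no approximation by hyperplanes, and no estimates for projections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quantitative rectifiability in the Heisenberg groups $\Hek$ is built on the \emph{intrinsic Lipschitz graphs} of Franchi, Serapioni, and Serra Cassano~\cite{FSS}. A basic task is to find metric conditions which force a set to contain large parts of such graphs. In Euclidean space, one such condition was proposed by Semmes~\cite{Semmes}. David~\cite{David} showed that it yields big pieces of Lipschitz graphs, and further proofs were found by David and Jerison~\cite{DJ} and by David and Semmes~\cite{DS}; see also Jones, Katz, and Vargas~\cite{JKV}. The Heisenberg version of David's theorem is due to F\"assler, Orponen, and Rigot~\cite{FOR}. The purpose of this paper is to prove it by elementary means.

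We begin with the definitions. Balls, distances, and Hausdorff measures refer to the Kor\'anyi metric, which is recalled in Section~\ref{s:prelim} along with intrinsic Lipschitz graphs.

\begin{definition}[Ahlfors-regularity]
Let $S\subset\Hek$ be closed. We call $S$ \emph{upper Ahlfors-regular} if, for some $C_0>0$,
\[
\calHk(S\cap B(p,r))\le C_0\, r^{2k+1},\qquad p\in\Hek,\quad r>0.
\]
We call $S$ \emph{lower Ahlfors-regular} if, for some $c>0$,
\[
\calHk(S\cap B(p,r))\ge c\, r^{2k+1},\qquad p\in S,\quad 0<r<\diam S.
\]
\end{definition}

\begin{definition}[Condition \textbf{B} and Semmes surfaces]
\emph{Condition}~\textbf{B} holds for a closed set $S\subset \Hek$, with constant $c_0\in(0,1)$, if each ball $B(p,r)$ with $p\in S$ and $0<r<\diam S$ contains two points which lie in distinct components of $\Hek\setminus S$ and have distance greater than $c_0r$ from $S$. An upper Ahlfors-regular set with this property is a \emph{Semmes surface}.
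\end{definition}

\begin{definition}[BPiLG]
We say that a closed set $S\subset \Hek$ has \emph{big pieces of intrinsic Lipschitz graphs} (BPiLG) with constants $L,c>0$ if, whenever $p\in S$ and $0<r<\diam S$, some intrinsic $L$-Lipschitz graph $\Gamma$ satisfies
\[
\calHk(S\cap\Gamma\cap B(p,r))\ge c\,r^{2k+1}.
\]
\end{definition}

Here is the main theorem of~\cite{FOR}, with the same dependence of constants as there.

\begin{thm}\label{main}
Let $k\ge1$, and let $S\subset\Hek$ be a Semmes surface with constants $C_0$ and $c_0$. Then $S$ is lower Ahlfors-regular, with a constant depending only on $k$ and $c_0$. Moreover, $S$ has BPiLG, with constants depending only on $k$, $C_0$, and $c_0$.
\end{thm}

As explained in~\cite{FOR}, the theorem covers the boundaries of chord-arc domains and of reduced isoperimetric sets.

The proof in~\cite{FOR}, which to our knowledge has remained the only one, first establishes that $S$ is flat at most places and scales. This rests on the classification of monotone sets by Cheeger and Kleiner~\cite{CK} and Naor and Young~\cite{NY}, and on a stability theorem for that classification~\cite{CKN,NY}. A further argument, based on~\cite{NY}, makes the approximating hyperplanes vertical. Flatness is then used to find big vertical projections, and a criterion of Chousionis, F\"assler, and Orponen~\cite{CFO}, extended to $k\geq 2$, produces the graphs. We need none of these steps. Apart from standard measure theory, the only result we quote is the existence of dyadic cubes.

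Let us outline the argument. We work with a single component $\Omega$ of $\Hek\setminus S$, and with the averages $n_Q$ of its horizontal normal over dyadic cubes $Q\subset S$. Condition~\textbf{B} provides a large cube $Q_0$ for which $|n_{Q_0}|\geq 2\theta$, where $\theta\sim1$ (Proposition~\ref{p:top}). Let $\nu$ be the direction of $n_{Q_0}$, and call a cube \emph{bad} if $\langle n_Q,\nu\rangle<\theta$. Removing the bad cubes from $Q_0$ leaves a set $F$ of substantial measure.

The main point is Proposition~\ref{p:cone}: if $p,q\in S$ and $q$ lies in a narrow cone at $p$ with axis $\nu$, then there is a bad cube near $p$ of size comparable to $d(p,q)$. Otherwise, a mollification of $\chi_\Omega$ would increase along a path made of two horizontal segments, leading from $p$ to a point near $q$ where the mollification vanishes. A bad cube is a hole in $F$, and a typical point of $F$ sees holes at only boundedly many scales. A colouring of these scales then selects a large subset of $F$ which satisfies the cone condition.

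Several of the ingredients have precedents. The closest one for Proposition~\ref{p:cone} is the theorem of Monti and Vittone~\cite{MV} that a boundary whose horizontal normal stays in a cone is an intrinsic Lipschitz graph; see also Monti's Lipschitz approximation~\cite{Monti} and the use of monotone directions by Don, Le Donne, Moisala, and Vittone~\cite{DLMV}. Our proposition assumes control only on averages of the normal at one scale. The normal was already used by Semmes~\cite{Semmes} in connection with the $T(b)$ theorem, and the stopping time is of the kind used by Christ~\cite{Christ}. The packing of holes is a standard estimate, see~\cite[Part~IV, Lemma~1.42]{DSbook} and~\cite{Rigot}. The colouring is a random version of Jones's coding argument~\cite{Jones}, which also underlies~\cite{DS,CFO}. What is new is the observation that the stopping time for the normal, together with Proposition~\ref{p:cone}, can replace the whole theory of flatness.

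\section{Preliminaries}\label{s:prelim}

\subsection{The Heisenberg group}
The group $\Hek$ is $\Rk\times\R$ with the product
\[
(v,t)\cdot(v',t')=\bigl(v+v',\,t+t'+\tfrac12\omega(v,v')\bigr),\qquad \omega(v,v')=\sum_{i=1}^k (v_iv'_{i+k}-v_{i+k}v'_i).
\]
The linear form $\omega(\cdot,v)$ has Euclidean norm $|v|$. We put $\|(v,t)\|=(|v|^4+16t^2)^{1/4}$ and $d(p,q)=\|q^{-1}\cdot p\|$. The metric $d$ is left-invariant, and the automorphisms $\delta_r(v,t)=(rv,r^2t)$ multiply it by $r$. Balls $B(p,r)$ are closed, and they are connected. Lebesgue measure is invariant under both left and right translations, and $\delta_r$ multiplies it by $r^{2k+2}$. Integrals in which no measure is indicated are Lebesgue integrals.

We identify $v\in\Rk$ with $(v,0)\in \Hek$. The \emph{horizontal gradient} $\nabla\psi\colon\Hek\to\Rk$ of a smooth function $\psi$ is defined by
\[
\langle\nabla\psi(p),v\rangle=\frac{d}{ds}\Big|_{s=0}\psi(p\cdot sv),\qquad v\in\Rk.
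\]
Right invariance of Lebesgue measure gives $\int\nabla\psi=0$ for $\psi\in C_c^\infty(\Hek)$.

\subsection{Horizontal segments}
A \emph{horizontal segment} is a path $s\mapsto p\cdot sv$, $s\in[0,1]$, where $v\in\Rk$. Its length is $|v|$. We use two ways of joining points by such segments.

First, if $\omega(w_1,w_2)=t$, then $(v,t)=v\cdot w_1\cdot w_2\cdot(-w_1)\cdot(-w_2)$. We can take $|w_1|=|w_2|=|t|^{1/2}\le\frac12\|(v,t)\|$. Thus any points $p,q$ are joined by five horizontal segments of total length at most $3d(p,q)$, and every smooth $\psi$ satisfies
\begin{equation}\label{e:mvt}
|\psi(p)-\psi(q)|\le 3d(p,q)\max_{B(p,3d(p,q))}|\nabla\psi|.
\end{equation}

Second, if $v\ne0$, choose $z\in\Rk$ with $\omega(z,v)=2t$ and $|z|=2|t|/|v|$. Then
\begin{equation}\label{e:two}
(v,t)=v_1\cdot v_2,\qquad\text{where } v_1=\tfrac12v+z,\quad v_2=\tfrac12v-z.
\end{equation}

\subsection{Cones and intrinsic Lipschitz graphs}
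Fix a unit vector $\nu\in\Sk$. The \emph{height} $h(v,t)=\langle v,\nu\rangle$ is a $1$-Lipschitz homomorphism from $\Hek$ to $\R$. Let $\W_\nu=\nu^\perp\times\R$ and $\LL_\nu=\R\nu\times\{0\}$. Each $p=(v,t)$ factors uniquely as $\pi_{\W_\nu}(p)\cdot\pi_{\LL_\nu}(p)$ with factors in these two subgroups. With $h=h(p)$, they are
\[
\pi_{\W_\nu}(p)=\bigl(v-h\nu,\ t-\tfrac12\omega(v,h\nu)\bigr),\qquad \pi_{\LL_\nu}(p)=h\nu.
\]
For $\alpha>0$, let $C_\alpha(\nu)=\{p:\|\pi_{\W_\nu}(p)\|\le\alpha\|\pi_{\LL_\nu}(p)\|\}$.

\begin{definition}
A set $\Gamma\subset\Hek$ is an \emph{intrinsic $L$-Lipschitz graph} if there is $\nu\in\Sk$ such that $\pi_{\W_\nu}(\Gamma)=\W_\nu$ and $\Gamma\cap(p\cdot C_{1/L}(\nu))=\{p\}$ for every $p\in\Gamma$.
\end{definition}

It is more convenient to work with the open, one-sided cones
\[
K_\eta=K_\eta(\nu)=\{(v,t): h=\langle v,\nu\rangle>0,\ |v-h\nu|<\eta h,\ |t|<\eta h^2\},\qquad 0<\eta\le1,
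\]
which are invariant under dilations. The next lemma is a well-known extension property, compare~\cite[Theorem~27]{NY}. For these cones it has a quick proof.

\begin{lemma}\label{l:ext}
Let $G\subset\Hek$ be bounded and non-empty, and suppose that $G\cap(G\cdot K_\eta)=\emptyset$. Then $G$ is contained in an intrinsic $(2/\eta)$-Lipschitz graph.
\end{lemma}

\begin{proof}
Write $K=K_\eta$. If $(v,t),(v',t')\in K$ have heights $h,h'$, then $|\omega(v,v')|\le(2\eta+\eta^2)hh'\le3\eta hh'$. It follows that $K\cdot K\subset K$. Hence the open set $U=G\cdot K$ satisfies $U\cdot K\subset U$. Since $K$ is open, even $\overline U\cdot K\subset U$.

For $w\in\W_\nu$, consider the open set $I_w=\{s\in\R:w\cdot s\nu\in U\}$. It is bounded below, because $h$ is bounded below on $U$. It is non-empty, because for $p\in G$ we have $\delta_{1/s}(p^{-1}\cdot w\cdot s\nu)\to\nu\in K$ as $s\to\infty$. Since $s\nu\in K$ for all $s>0$, we conclude that $I_w=(f(w),\infty)$ for some $f(w)\in\R$.

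Let $\Gamma=\{w\cdot f(w)\nu:w\in\W_\nu\}$. If $w\cdot s\nu\in G$, then $s\notin I_w$ and $(s,\infty)\subset I_w$, so $s=f(w)$. Thus $G\subset\Gamma$. Also $\Gamma\subset\overline U\setminus U$, so $\Gamma$ is disjoint from $\Gamma\cdot K$, and hence from $\Gamma\cdot K^{-1}$.

Finally, let $(v,t)\in C_{\eta/2}(\nu)\setminus\{0\}$ have height $h$. Then $h\ne0$, $|v-h\nu|\le\eta|h|/2$, and
\[
|t|\le\tfrac1{16}\eta^2h^2+\tfrac12|\omega(v-h\nu,h\nu)|<\eta h^2.
\]
So $C_{\eta/2}(\nu)\setminus\{0\}\subset K\cup K^{-1}$, which finishes the proof.
\end{proof}

\subsection{Dyadic cubes}\label{s:cubes}
There is an absolute constant $a\in(0,1)$ such that every non-empty closed set $S\subset\Hek$ has countable Borel partitions $\calD_0,\calD_1,\dots$ with the following properties. Each $\calD_{j+1}$ refines $\calD_j$, and each $Q\in\calD_j$ has a point $x_Q\in Q$ with
\begin{equation}\label{e:cubes}
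\diam Q\le2^{-j}\qquad\text{and}\qquad S\cap B(x_Q,a2^{-j})\subset Q.
\end{equation}
Such \emph{cubes} go back to David~\cite{David} and Christ~\cite{Christ}. The version just stated holds in any doubling metric space. It is \cite[Theorem~2.1]{KRS} with ratio $1/4$, after relabelling the generations.

\subsection{Notations}
From now on, $S$ is a Semmes surface with constants $C_0,c_0$ and with $\diam S>0$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on $k$, $C_0$, and $c_0$.

\section{The horizontal normal and lower Ahlfors-regularity}

\subsection{The normal}
We first recall the familiar fact that horizontal perimeter is dominated by the Hausdorff measure of the boundary, and include its proof.

\begin{lemma}\label{l:normal}
There is a constant $\kappa>0$, depending only on $k$, such that the measure $\mu=\kappa\calHk|_S$ has the following property. For each component $\Omega$ of $\Hek\setminus S$ there is a Borel map $n\colon S\to\Rk$ with $|n|\le1$ and
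\begin{equation}\label{e:gauss}
\int_\Omega\nabla\psi=-\int\psi\, n\,d\mu,\qquad\psi\in C_c^\infty(\Hek).
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $C$ denotes constants depending only on $k$. Fix $\psi$ and $\epsilon>0$. Cover the compact set $A=S\cap\spt\psi$ by the interiors of finitely many balls $B(p_i,r_i)$ with $r_i<\epsilon$ and $\sum r_i^{2k+1}\le C(\calHk(A)+\epsilon)$. By translating and dilating a fixed function, we get smooth functions $\zeta_i\colon\Hek\to[0,1]$ which vanish on $B(p_i,r_i)$, equal $1$ outside $B(p_i,2r_i)$, and satisfy $\int|\nabla\zeta_i|\le Cr_i^{2k+1}$. Let $\zeta=\prod\zeta_i$.

The function $\zeta\psi$ vanishes near $S$, so $\zeta\psi\chi_\Omega\in C_c^\infty(\Hek)$, and its gradient has integral zero. Therefore
\[
\Big|\int_\Omega\zeta\nabla\psi\Big|=\Big|\int_\Omega\psi\nabla\zeta\Big|\le C\|\psi\|_\infty(\calHk(A)+\epsilon).
\]
The set $\{\zeta\ne1\}$ has Lebesgue measure at most $C\epsilon\sum r_i^{2k+1}$. Letting $\epsilon\to0$, we obtain
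\[
\Big|\int_\Omega\nabla\psi\Big|\le C\|\psi\|_\infty\calHk(S\cap\spt\psi).
\]
By the Riesz representation theorem, the functional $\psi\mapsto-\int_\Omega\nabla\psi$ is given by a vector measure whose total variation is at most $C\calHk|_S$ on open sets, and hence on Borel sets. The Radon--Nikodym theorem now gives $n$.
\end{proof}

For a bounded Borel set $Q\subset S$ we write $n_Q=\mu(Q)^{-1}\int_Qn\,d\mu$, with $n_Q=0$ if $\mu(Q)=0$. Thus $|n_Q|\le1$.

The setting is invariant under the maps $T(q)=\delta_{1/r}(p^{-1}\cdot q)$. Indeed, $T(S)$ is a Semmes surface with the same constants, and a change of variables shows that $n\circ T^{-1}$ satisfies~\eqref{e:gauss} for $T(\Omega)$ and $\kappa\calHk|_{T(S)}$. In particular, the averages $n_Q$ are preserved. The maps $T$ also preserve the class of intrinsic $L$-Lipschitz graphs. We refer to applying such a map as \emph{rescaling}.

\subsection{Mollification}
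For each $\rho\in(0,1)$, fix a function $\phi\in C_c^\infty(\Hek)$, depending only on $k$ and $\rho$, with $\phi\ge0$, $\phi(0)>0$, and $\int\phi=1$. We take its support so close to $0$ that $p^{-1}\cdot\spt\phi\cdot p\subset B(0,\rho)$ for all $p\in B(0,4)$. Set
\[
\phi_p(q)=\phi(q\cdot p^{-1}),\qquad u(p)=\int_\Omega\phi_p,
\]
where $\Omega$ is a component of $\Hek\setminus S$. Then $u$ is smooth and $0\le u\le1$. For $p\in B(0,4)$ we have $\spt\phi_p\subset B(p,\rho)$. For such $p$, therefore, $u(p)=1$ if $B(p,\rho)\subset\Omega$, and $u(p)=0$ if $B(p,\rho)\cap\Omega=\emptyset$.

\begin{lemma}\label{l:moll}
For $p\in B(0,4)$ we have
\begin{equation}\label{e:grad}
\nabla u(p)=\int\phi_p\,n\,d\mu.
\end{equation}
If $\calP$ is a countable Borel partition of $S$ into sets of diameter at most $\epsilon\le1$, then
\begin{equation}\label{e:approx}
\Big|\nabla u(p)-\sum_{Q\in\calP}n_Q\int_Q\phi_p\,d\mu\Big|\le C_\rho\,\epsilon,
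\end{equation}
where $C_\rho$ depends only on $k$, $C_0$, and $\rho$.
\end{lemma}

\begin{proof}
Differentiating the identity $\phi_{p\cdot sv}(q)=\phi_p(q\cdot(-sv))$ at $s=0$ gives $\nabla u(p)=-\int_\Omega\nabla\phi_p$. So~\eqref{e:grad} follows from~\eqref{e:gauss}.

Let $\Lambda=\sup_{p\in B(0,4)}\|\nabla\phi_p\|_\infty$, a finite number depending only on $k$ and $\rho$. By~\eqref{e:mvt}, the oscillation of $\phi_p$ on any $Q\in\calP$ is at most $3\Lambda\epsilon$. Since $\int_Q(n-n_Q)\,d\mu=0$ and $|n-n_Q|\le2$, we get
\[
\Big|\int_Q\phi_p\,(n-n_Q)\,d\mu\Big|\le6\Lambda\epsilon\,\mu(Q).
\]
Only those $Q$ which meet $B(p,\rho)$ contribute, and they lie in $B(p,2)$. Summing over them and using upper Ahlfors-regularity proves~\eqref{e:approx}.
\end{proof}

\subsection{A cube with large average normal}

\begin{proposition}\label{p:top}
Assume that $0\in S$ and $\diam S>1$.
\begin{itemize}
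\item[(i)] We have $\mu(B(0,1))\ge c$, where $c>0$ depends only on $k$ and $c_0$.
\item[(ii)] There are $\theta\in(0,1)$ and $j_0\ge1$, depending only on $k$, $C_0$, and $c_0$, a component $\Omega$ of $\Hek\setminus S$, and a cube $Q_0\in\calD_{j_0}$, such that $Q_0\subset B(0,1)$ and $|n_{Q_0}|\ge2\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $q_1,q_2\in B(0,1/20)$ be given by Condition~\textbf{B}, and let $\Omega$ be the component containing $q_1$. Mollify with $\rho=c_0/20$. Then $u(q_1)=1$ and $u(q_2)=0$. Since $d(q_1,q_2)\le1/10$, inequality~\eqref{e:mvt} gives a point $p\in B(0,7/20)$ with $|\nabla u(p)|\ge2$. Note that $\spt\phi_p\subset B(0,1/2)$. By~\eqref{e:grad},
\[
2\le\int\phi_p\,d\mu\le\|\phi\|_\infty\,\mu(B(0,1)),
\]
which proves (i).

Choose $j_0\ge1$ with $C_\rho2^{-j_0}\le1$. Then~\eqref{e:approx} gives
\[
\sum_{Q\in\calD_{j_0}}|n_Q|\int_Q\phi_p\,d\mu\ge1,
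\]
whereas $\int\phi_p\,d\mu\le\kappa C_0\|\phi\|_\infty$. Hence some $Q_0\in\calD_{j_0}$ which meets $B(0,1/2)$ satisfies $|n_{Q_0}|\ge(\kappa C_0\|\phi\|_\infty)^{-1}=:2\theta$. This cube lies in $B(0,1)$, and $2\theta\le1$ because $|n_{Q_0}|\le1$.
\end{proof}

By rescaling, (i) is the first assertion of Theorem~\ref{main}. We use the lower Ahlfors-regularity of $S$ freely from here on.

\section{Two points in a cone force a bad cube}

We keep the constant $\theta$ from Proposition~\ref{p:top}, and we set $\eta=\theta/20$.

\begin{proposition}\label{p:cone}
There is an integer $N\ge0$, depending only on $k$, $C_0$, and $c_0$, with the following property. Let $\Omega$ be a component of $\Hek\setminus S$, let $\nu\in\Sk$, and let $j\ge0$ satisfy $2^{-j}<\diam S$. Suppose that $p,q\in S$ satisfy
\begin{equation}\label{e:pair}
q\in p\cdot K_\eta(\nu)\qquad\text{and}\qquad 2^{-j}\le h(q)-h(p)<2^{1-j}.
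\end{equation}
Then $\langle n_Q,\nu\rangle<\theta$ for some cube $Q\in\calD_{j+N}$ which meets $B(p,5\cdot2^{-j})$.
\end{proposition}

\begin{proof}
Rescale so that $B(p,2^{-j})$ becomes $B(0,1)$. Then $0\in S$, $\diam S>1$, $q\in S\cap K_\eta$, and $1\le h(q)<2$. The family $\calD_{j+N}$ becomes a partition $\calP$ of $S$ into sets of diameter at most $2^{-N}$. Suppose that
\begin{equation}\label{e:allgood}
\langle n_Q,\nu\rangle\ge\theta\quad\text{for all $Q\in\calP$ which meet $B(0,5)$.}
\end{equation}
We show that this is impossible if $N$ is large.

\emph{Step 1: a point near $q$ where $u$ vanishes.} Apply Condition~\textbf{B} to $B(q,\eta/4)$, and put $\rho=c_0\eta/4$. At least one of the two points obtained lies outside $\Omega$. Call it $q'=(v',t')$. Then $B(q',\rho)\cap\Omega=\emptyset$.

We check that $q'\in K_{2\eta}$. Write $q=(v,t)$, $h=h(q)$, $h'=h(q')$, and $q'=q\cdot(w,\tau)$, so that $|w|\le\eta/4$ and $|\tau|\le\eta^2/64$. Since $\eta\le1/20$ and $1\le h<2$, we have $|v|\le1.01h$ and $0.98h\le h'\le5/2$. Consequently,
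\begin{align*}
|v'-h'\nu|&\le\eta h+\eta/4<2\eta h',\\
|t'|&\le\eta h^2+\eta^2/64+|v|\eta/8\le1.2\,\eta h^2<2\eta (h')^2.
\end{align*}

\emph{Step 2: a path from $0$ to $q'$.} Factor $q'=v_1\cdot v_2$ as in~\eqref{e:two}. Since $|v'|\ge h'$,
\[
|v_i-\tfrac12h'\nu|\le\tfrac12|v'-h'\nu|+\frac{2|t'|}{|v'|}\le5\eta h'=\frac{\theta h'}4,\qquad i=1,2.
\]
In particular $|v_i|\le2$. Moreover, every $Q$ as in~\eqref{e:allgood} satisfies
\begin{equation}\label{e:pos}
\langle n_Q,v_i\rangle\ge\frac{\theta h'}2-\frac{\theta h'}4\ge\frac\theta8,\qquad i=1,2.
\end{equation}
Define $\gamma\colon[0,2]\to B(0,4)$ by $\gamma(s)=sv_1$ and $\gamma(1+s)=v_1\cdot sv_2$ for $s\in[0,1]$. This path runs from $0$ to $q'$.

\emph{Step 3: integration along the path.} Mollify with the radius $\rho$ from Step 1, so that $u(q')=0$. On the $i$-th segment of $\gamma$ we have $(u\circ\gamma)'(s)=\langle\nabla u(\gamma(s)),v_i\rangle$, and $\phi_{\gamma(s)}$ is supported in $B(0,5)$. Hence~\eqref{e:approx} and~\eqref{e:pos} give
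\begin{equation}\label{e:int}
0\ge u(q')-u(0)\ge\frac\theta8\int_0^2\!\!\int\phi_{\gamma(s)}\,d\mu\,ds-4C_\rho2^{-N}.
\end{equation}
By continuity, there is $\sigma\in(0,1/2)$, depending only on $\phi$, such that $\phi_x(y)\ge\phi(0)/2$ for all $x,y\in B(0,2\sigma)$. Since $\gamma(s)\in B(0,2\sigma)$ for $s\le\sigma$, and since $0\in S$, lower Ahlfors-regularity yields
\[
\int_0^2\!\!\int\phi_{\gamma(s)}\,d\mu\,ds\ge\frac{\sigma\phi(0)}2\,\mu(B(0,2\sigma))\gtrsim1.
\]
Here we used that $\rho$, and with it $\phi$ and $\sigma$, depends only on $k$, $C_0$, and $c_0$. So the right-hand side of~\eqref{e:int} is positive once $N$ is large in terms of these constants. This is the desired contradiction.
\end{proof}

\section{Construction of the big piece}

We now prove the second assertion of Theorem~\ref{main}. After rescaling, we may assume that $0\in S$ and $\diam S>1$, and that the ball under consideration is $B(0,1)$. By Lemma~\ref{l:ext}, it is enough to find $\nu\in\Sk$ and a Borel set $G\subset S\cap B(0,1)$ with
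\begin{equation}\label{e:goal}
\mu(G)\gtrsim1\qquad\text{and}\qquad G\cap(G\cdot K_\eta(\nu))=\emptyset.
\end{equation}
Fix cubes on $S$ as in Section~\ref{s:cubes}. Take $\Omega$, $j_0$, and $Q_0$ from Proposition~\ref{p:top}, take $N$ from Proposition~\ref{p:cone}, and let $\nu=n_{Q_0}/|n_{Q_0}|$.

\subsection{The stopping time}
Call a cube $Q\in\bigcup_{j\ge j_0}\calD_j$ \emph{bad} if $\langle n_Q,\nu\rangle<\theta$. Let $F$ be the set of points of $Q_0$ which belong to no bad cube. Then $Q_0\setminus F$ is the disjoint union of the maximal bad cubes contained in $Q_0$, so
\[
2\theta\mu(Q_0)\le\int_{Q_0}\langle n,\nu\rangle\,d\mu\le\mu(F)+\theta\mu(Q_0).
\]
Together with~\eqref{e:cubes} and lower Ahlfors-regularity, this gives
\begin{equation}\label{e:F}
\mu(F)\ge\theta\mu(Q_0)\gtrsim1.
\end{equation}

\subsection{Holes are rare}
Put $\epsilon=a2^{-N}$. For $j\ge0$, let $P_j$ be the set of all $p\in F$ for which there is $y\in S$ with
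\begin{equation}\label{e:hole}
d(p,y)<10\cdot2^{-j}\qquad\text{and}\qquad\dist(y,F)\ge\epsilon2^{-j}.
\end{equation}
These sets are relatively open in $F$, hence Borel.

\begin{lemma}\label{l:holes}
We have $\sum_{j\ge0}\mu(P_j)\lesssim1$.
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}$ and $H_j=\{y\in S:\epsilon r_j/2\le\dist(y,F)\le11r_j\}$. If $p\in P_j$ and $y$ is as in~\eqref{e:hole}, then $S\cap B(y,\epsilon r_j/2)\subset H_j\cap B(p,11r_j)$. By Ahlfors-regularity and Fubini's theorem,
\begin{align*}
r_j^{2k+1}\mu(P_j)&\lesssim\int_{P_j}\mu(H_j\cap B(p,11r_j))\,d\mu(p)\\
&\le\int_{H_j}\mu(B(y,11r_j))\,d\mu(y)\lesssim r_j^{2k+1}\mu(H_j).
\end{align*}
The sets $H_j$ lie in $B(0,12)$, and no point belongs to more than $1+\log_2(22/\epsilon)$ of them. Hence $\sum_j\mu(H_j)\lesssim1$.
\end{proof}

\subsection{The colouring}
Let $\xi_0,\xi_1,\dots$ be independent and uniformly distributed in $\{0,1,2\}$. Define the random Borel set
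\[
G=\bigl\{p\in F:\ \lfloor2^jh(p)\rfloor\equiv\xi_j \ (\mathrm{mod}\ 3)\ \text{ for every $j$ with }p\in P_j\bigr\}.
\]
A point $p\in F$ belongs to $G$ with probability $3^{-M(p)}$, where $M=\sum_j\chi_{P_j}$. By Lemma~\ref{l:holes} and~\eqref{e:F}, the average $\overline M$ of $M$ over $F$ satisfies $\overline M\lesssim1$. Jensen's inequality gives
\[
\mathbb E\,\mu(G)=\int_F3^{-M}\,d\mu\ge3^{-\overline M}\mu(F)\gtrsim1.
\]
We fix an outcome for which $\mu(G)\gtrsim1$.

It remains to check the second condition in~\eqref{e:goal}. Suppose that $p,q\in G$ and $q\in p\cdot K_\eta$. Then $0<h(q)-h(p)\le\diam Q_0\le2^{-j_0}$, so~\eqref{e:pair} holds for some $j\ge j_0$. Proposition~\ref{p:cone} provides a bad cube $Q\in\calD_{j+N}$ which meets $B(p,5\cdot2^{-j})$. As $Q$ is disjoint from $F$, we get from~\eqref{e:cubes} that
\[
\dist(x_Q,F)\ge\epsilon2^{-j}\qquad\text{and}\qquad d(p,x_Q)\le6\cdot2^{-j}.
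\]
Since $\eta\le1/20$, every $g\in K_\eta$ satisfies $\|g\|\le\frac32h(g)$, and so $d(p,q)<3\cdot2^{-j}$. Thus~\eqref{e:hole} holds with $y=x_Q$ for both $p$ and $q$, that is, $p,q\in P_j$.

By the definition of $G$, the integers $\lfloor2^jh(p)\rfloor$ and $\lfloor2^jh(q)\rfloor$ are congruent modulo $3$. But $1\le2^jh(q)-2^jh(p)<2$, so they differ by $1$ or $2$. This contradiction proves~\eqref{e:goal}, and hence Theorem~\ref{main}, with $L=2/\eta=40/\theta$.\qed

\section{Comments}

\subsection{Flatness}
On the way to Theorem~\ref{main}, F\"assler, Orponen, and Rigot also prove that Semmes surfaces satisfy the bilateral weak geometric lemma. That result is of independent interest, and we do not reprove it. Our argument never shows that $S$ is close to a hyperplane. Its only multiscale estimates are~\eqref{e:F} and Lemma~\ref{l:holes}.

\subsection{The Euclidean case}
The geometry specific to $\Hek$ enters through the factorisation~\eqref{e:two}, which reaches every point of a narrow cone by moving in horizontal directions close to its axis. In Euclidean space a single segment does this. Dropping the coordinate $t$ and adjusting the dimensions, the same argument therefore proves David's theorem~\cite{David} on Euclidean Semmes surfaces.

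\end{document}
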